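\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\setlist[enumerate]{label=(\roman*),topsep=3pt,itemsep=2pt}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\cG}{\mathcal G}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cV}{\mathcal V}
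\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Bragg amplitudes of quasicrystals are nowhere summable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be an ergodic point process of finite local complexity in dimension at most three. We prove that if its diffraction is pure point with summable amplitudes on some open set, however small, then $\Phi$ is annihilated by a product of difference operators. No self-similarity, repetitivity or Meyer property is assumed. This gives a lower bound, with optimal exponent, on the number of Bragg peaks of a quasicrystal in every window, including the neighbourhoods of the origin that govern hyperuniformity. The main ingredient is a combinatorial dichotomy: either a family of patterns is annihilated by a product of difference operators, or some finite signed sum of its members has a lexicographically least support point.
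\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Diffraction in small windows}

This article gives lower bounds for the diffraction of point processes with aperiodic order.

The \emph{diffraction} of a stationary, locally square-integrable random measure $\Phi$ on $\bR^d$ is the measure $\hat\eta$ determined by $\hat\eta(|\hat f|^2)=\Var\Phi(f)$. Its behaviour in small windows around the origin controls density fluctuations. The process is \emph{hyperuniform} if $\hat\eta(B_r)=o(r^d)$ as $r\to0$ \cite{TS,BH}, and \emph{stealthy} if $\hat\eta(B_r)=0$ for some $r>0$. Upper bounds for $\hat\eta(B_r)$ were obtained by Bj\"orklund and Hartnick \cite{BH} for cut-and-project sets and by Roca Gonz\'alez \cite{Roca} for self-similar point processes.

We ask the opposite question: how much diffraction must an aperiodic structure have in a given window? The total intensity can be extremely small. For the Thue--Morse rule, for instance, it decays faster than any power of $r$ \cite{Roca}. We show that a universal lower bound appears when intensities are replaced by amplitudes.

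\begin{definition}
The diffraction is \emph{summable on an open set $U$} if $\hat\eta|_U$ is pure point and
\[
\sum_{\xi\in U}\hat\eta(\{\xi\})^{1/2}<\infty .
\]
It is \emph{nowhere summable} if this fails for every nonempty open set $U$.
\end{definition}

Summability says that a Poisson summation formula holds on $U$. Crystals have it on every bounded set. A nowhere summable diffraction has full support, and every window contains either some continuous diffraction or Bragg peaks of infinite total amplitude.

An \emph{FLC process} is a stationary ergodic random measure $\Phi=\sum_x\Phi(x)\delta_x$ whose weights lie in a fixed finite subset of $\bC$, and such that $\supp\Phi-\supp\Phi$ lies in a fixed locally finite set. It is \emph{Delone} if, for some fixed $r$, its support meets every ball of radius $r$. Self-similar point processes of finite local complexity, with arbitrary weights, are FLC processes.

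\begin{introtheorem}\label{thm:A}
Let $\Phi$ be a Delone FLC process on $\bR^2$ or $\bR^3$. Suppose that $\hat\eta$ is invariant under a finite orthogonal group which acts irreducibly and preserves no lattice. Then $\hat\eta$ is nowhere summable.
\end{introtheorem}

This applies to every planar quasicrystal of finite local complexity with a forbidden rotational symmetry, and to every icosahedral one. It requires neither a window nor a substitution rule. It is a consequence of the following dichotomy. Write $\Delta_v\mu=\mu(\cdot+v)-\mu$.

\begin{introtheorem}\label{thm:B}
Let $\Phi$ be an FLC process on $\bR^d$ with $d\le3$. Exactly one of the following holds.
\begin{enumerate}
\item There are nonzero vectors $v_1,\dots,v_k$ such that $\Delta_{v_1}\cdots\Delta_{v_k}\Phi=0$ almost surely.
\item The diffraction of $\Phi$ is nowhere summable.
\end{enumerate}
\end{introtheorem}

In case (i), the diffraction is carried by the hyperplanes $\langle\xi,v_i\rangle\in\bZ$. A planar Delone process in this case has a period or lies in finitely many cosets of a lattice (Theorem~\ref{thm:planar}). In case (ii), a pure point diffraction satisfies
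\begin{equation}\label{eq:count}
\limsup_{\varepsilon\to0}
\frac{\log\#\{\xi\in U\mid \hat\eta(\{\xi\})>\varepsilon\}}{\log(1/\varepsilon)}\ \ge\ \frac12
\end{equation}
for every nonempty bounded open set $U$. The exponent $\frac12$ is optimal in each dimension (Example~\ref{ex:sturm}).

\subsubsection{Filters}
Theorem~\ref{thm:B} comes from a statement about a single pattern: no linear filter can turn a quasicrystal into a uniformly almost periodic function. A \emph{pattern} is a measure $\mu=\sum_x\mu(x)\delta_x$ with finitely many weights such that $\supp\mu-\supp\mu$ is locally finite.

\begin{introtheorem}\label{thm:C}
Let $\mu$ be a pattern in $\bR^d$ with $d\le3$. If $\varphi*\mu$ is Bohr almost periodic for one nonzero Schwartz function $\varphi$, then $\Delta_{v_1}\cdots\Delta_{v_k}\mu=0$ for some nonzero $v_1,\dots,v_k$. This holds in particular if $\hat\mu$ agrees with a pure point measure on some nonempty open set.
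\end{introtheorem}

The Fourier transform of $\varphi$ may be supported in an arbitrarily small ball. In that case $\varphi*\mu$ does not resolve the individual points of $\mu$.

\subsubsection{Corners}
An ordered basis of linear functionals on $\bR^d$ defines a \emph{lexicographic order}. A function on $\bR^d$ has a \emph{corner} if its support has a least element for some lexicographic order. An \emph{FLC family} is a vaguely closed, translation-invariant set $X$ of patterns such that all weights lie in one finite set, and all sets $\supp x-\supp x$, $x\in X$, lie in one locally finite set $S$. Examples are the hull of a pattern and the translates of the elements of a $\bZ^d$-subshift.

Our main technical result involves no Fourier analysis.

\begin{introtheorem}\label{thm:D}
Let $X$ be an FLC family in $\bR^d$ with $d\le3$. Exactly one of the following holds.
\begin{enumerate}
\item There are nonzero $v_1,\dots,v_k$ such that $\Delta_{v_1}\cdots\Delta_{v_k}x=0$ for all $x\in X$.
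\item Some finite signed sum $\pm x_1\pm\dots\pm x_m$ of elements of $X$ has a corner.
\end{enumerate}
\end{introtheorem}

For subshifts over $\bZ$, this is the classical fact that an infinite subshift contains two distinct sequences with the same past. In higher dimensions one still finds two patterns that agree on a half-space, but on its boundary they may differ by a periodic row. A difference operator removes that row. However, it also makes the patterns more complicated, so new rows can appear. The work lies in showing that this procedure stops. We can do this for $d\le3$, and we leave the case $d\ge4$ open.

\subsubsection{Related work}
The earlier results closest to Theorem~\ref{thm:C} assume something about all frequencies. They include the idempotent theorems of Helson and Cohen \cite{Cohen} and Meyer's application of them to Dirac combs \cite{Meyer}. Kellendonk and Lenz \cite{KeL} showed that equicontinuous Delone systems of finite local complexity are periodic. Lev and Olevskii \cite{LO} treated sets of finite local complexity with uniformly discrete diffraction spectrum.

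Local results go back to Szeg\H{o}'s theorem on power series with finitely many coefficients \cite{Szego}. On the line, a spectral gap forces periodicity \cite{IK,KL,BSW}. For fields on $\bZ^d$ see \cite{LR}, and for the state of the problem see \cite[Section~1]{Bj}. A gap is the degenerate case $\varphi*\mu=0$ of Theorem~\ref{thm:C}.

Annihilation by products of differences is the central notion of Kari and Szabados \cite{KSz}, extended to Delone sets by Herva and Kari \cite{HK}. We borrow the maximal ball argument from the theory of nonexpansive directions \cite{BL}. Our use of nested idempotents follows the algebraic proof of van der Waerden's theorem \cite{BFHK}. Lexicographic half-spaces as a substitute for half-lines go back to Helson and Lowdenslager \cite{HL}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basics}
We identify a function $z$ of locally finite support with the measure $\sum_a z(a)\delta_a$. We write $T_az=z(\cdot+a)$, so that $\Delta_v=T_v-1$. Half-spaces are open and need not pass through the origin. A lattice in a subspace has full rank in it.

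A \emph{product} is an operator $q=\Delta_{v_1}\cdots\Delta_{v_k}$ with $k\ge0$ and all $v_i\ne0$. We call the $v_i$ its \emph{vectors} and put $|q|=k$. If $\cP$ is a finite set of products, then $\cP z=0$ means that $qz=0$ for all $q\in\cP$.

If $y$ is bounded and $\Omega+w=\Omega$, then
\begin{equation}\label{eq:square}
\Delta_w^2y=0\text{ on }\Omega\quad\Longrightarrow\quad\Delta_wy=0\text{ on }\Omega,
\end{equation}
because a bounded arithmetic progression is constant. The operator $\Delta_{nv}$ is a multiple of $\Delta_v$. Hence, in an equation $qy=0$, factors with commensurate vectors can be replaced by a single $\Delta_w$, where $w$ is a common integer multiple of these vectors. Also, $q^2y=0$ implies $qy=0$.

\textbf{Until the proof of Theorem~\ref{thm:D}, we fix an FLC family $X$ in $\bR^3$ with $0\in X=-X$.} Its elements are called \emph{pieces}. Let $\cG_m$ be the set of sums of $m$ pieces, and let $\cG=\bigcup_m\cG_m$. Then $q\cG_m\subset\cG_{2^{|q|}m}$, and the functions in $\cG_m$ take values in a fixed finite set.

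\subsection{Limits}
For a subspace $V\subset\bR^3$, the \emph{$V$-topology} is the topology of vague convergence on each coset of $V$. For $V=0$ this is pointwise convergence, and for $V=\bR^3$ it is vague convergence. Sums and translations are continuous in this topology, and $V$ acts jointly continuously on $\cG_m$.

\begin{lemma}\label{lem:compact}
The set $\cG_m$ is compact in every $V$-topology. Every sequence of pieces has a pointwise convergent subsequence which either tends to $0$ or has all its supports in one translate of $S$.
\end{lemma}

\begin{proof}
It suffices to consider $m=1$. Along an ultrafilter on $X$, the restrictions to each coset of $V$ converge vaguely. If all these limits vanish, the limit is $0\in X$.

Otherwise there is a point $a$ such that, along the ultrafilter, $x$ has a support point $a_x\in a+V$ with $a_x\to a$. The pieces $T_{a_x-a}x$ are supported in $a+S$ and have finitely many values. They are therefore eventually constant on each ball. Their limit is a piece, and it is the limit of $x$ in the $V$-topology.

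For the second claim, either some point lies in infinitely many of the supports and a diagonal argument applies, or the sequence tends to $0$ pointwise.
\end{proof}

A condition $qz(a)=0$ is open and closed in the pointwise topology of $\cG_m$. This gives a compactness principle that we use repeatedly.
\begin{enumerate}
\item[(C)] Suppose that, for $z\in\cG_m$, the equation $\cP z=0$ on a set $N$ implies $\cQ z(0)=0$. Then the same holds with $N$ replaced by some finite subset of $N$.
\end{enumerate}

The negative cones $\{a\prec0\}$ of lexicographic orders form a compact set under pointwise convergence. Indeed, along an ultrafilter the normalized first functional converges to some $\theta$. This decides all signs outside $\ker\theta$, and one continues by induction in $\ker\theta$.

A subgroup of $\cG$ is \emph{$V$-admissible} if it is defined by equations of the form ``$qz=0$ on $\Omega$'' with $V$-invariant sets $\Omega$. It is then invariant under $V$, and its intersection with $\cG_m$ is closed in both the pointwise topology and the $V$-topology.

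\subsection{Tame functions}
A \emph{$V$-list} is a finite family $\cL=(L_1,\dots,L_s)$ of pairwise incommensurate lattices in $V$. We also regard $\cL$ as the finite set of products $\Delta_{w_1}\cdots\Delta_{w_s}$, where $w_i$ ranges over a basis of $L_i$. On a $V$-invariant set, $\cL z=0$ is equivalent to $\Delta_{w_1}\cdots\Delta_{w_s}z=0$ for all $w_i\in L_i$.

We \emph{merge} two lists by concatenating them and replacing commensurate lattices by their intersection. By \eqref{eq:square}, the equation $\cL\cL'z=0$ implies the corresponding equation for the merged list.

A function $z$ is \emph{$V$-tame} on a $V$-invariant set $\Omega$ if $\cL z=0$ on $\Omega$ for some $V$-list. It is \emph{tame} if it is $\bR^3$-tame on $\bR^3$. Tameness is preserved by sums and by applying products. For a line $\ell$, a list is a single product, and $\ell$-tame means annihilated by a product with vectors in $\ell$.

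\begin{lemma}\label{lem:decomp}
Let $\Omega$ be $V$-invariant.
\begin{enumerate}
\item Let $L\subset V$ be a lattice, let $y\in\cG$ be $L$-periodic on $\Omega$, and let $w\in V\setminus\bQ L$. Then $T_{nw}y\to0$ pointwise on $\Omega$. In particular, $\Delta_wy=0$ on $\Omega$ implies $y=0$ on $\Omega$.
\item Let $z\in\cG_m$, let $p$ be a product, and suppose that $\cL pz=0$ on $\Omega$. Then there are pointwise limits $z_1,\dots,z_s\in\cG_m$ of $V$-translates of $z$ such that, on $\Omega$, the function $pz_i$ is $L_i$-periodic and $pz=\sum_ipz_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The points $a+nw$ are distinct modulo $L$, while $y$ has finitely many support points in $a+V$ modulo $L$.

(ii) Choose $w_i\in L_i$ outside $\bigcup_{j\ne i}\bQ L_j$. We first show, by induction on $s$, that any $y\in\cG$ with $\cL y=0$ on $\Omega$ is a sum on $\Omega$ of $L_i$-periodic functions $y_i\in\cG$.

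Let $y_1$ be a pointwise limit point of $T_{nw_1}y$. For $w\in L_1$, the function $\Delta_wy$ is by induction a sum of $L_j$-periodic functions with $j\ge2$. So (i) gives $\Delta_wy_1=0$ on $\Omega$. For $q\in(L_2,\dots,L_s)$, the function $qy$ is $L_1$-periodic on $\Omega$, so $qy=qy_1$ there. Now apply the induction hypothesis to $y-y_1$.

By (i), $y_i=\lim_nT_{nw_i}y$ on $\Omega$. Take $y=pz$, and let $z_i$ be a limit point of $T_{nw_i}z$.
\end{proof}

\subsection{Recurrence and holes}
Fix subspaces $W'\subset W\subset V$, and use the $V$-topology. The semigroup $\beta W$ of ultrafilters on the discrete group $W$ acts on each $\cG_m$ by
\[
ez=\lim_{a\to e}T_az .
\]
This action is additive and commutes with products and with restriction to $V$-invariant sets.

We use two standard facts \cite{HS}. First, every left ideal of $\beta W$ contains an idempotent. Second, the $W$-orbit closure of $z$ is minimal if and only if $uz=z$ for some minimal idempotent $u\in\beta W$. In that case we call $z$ \emph{$W$-recurrent}.

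We say that $z$ has \emph{$W$-holes} if $ez=0$ for some $e\in\beta W$. The word \emph{holes} alone refers to $W=V=\bR^3$. Recurrence and holes both pass from $z$ to $qz$. We note the following.
\begin{enumerate}
\item[(R1)] An idempotent acts trivially on a torus orbit. By Lemma~\ref{lem:decomp}, if $z$ is $W$-tame on a $V$-invariant set, then $ez=z$ there for every idempotent $e\in\beta W$. In particular, a tame function with holes is zero.
\item[(R2)] If $z$ is $W'$-recurrent and has a period $v\in V$, then it is $(W'+\bR v)$-recurrent. Indeed, if $Y$ is its $W'$-orbit closure, then the larger orbit closure is $\bigcup_{0\le c\le1}T_{cv}Y$, which is minimal.
\end{enumerate}

Given a half-space $\{\theta<t\}$ of $W$, we call $e\in\beta W$ \emph{deep} if $\theta\to-\infty$ along $e$. The deep ultrafilters form a left ideal, which is also stable under right multiplication by $\beta(\ker\theta)$.

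The next lemma transfers recurrence and holes from $qz$ back to $z$. It only doubles the number of pieces, however long $q$ is. This is what makes our estimates uniform.

\begin{lemma}\label{lem:extract}
Let $z\in\cG_m$ and $f=qz$. Let $u\in\beta W'$ be a minimal idempotent and let $e_0\in\beta W$. Suppose that $uf=f$ and $e_0f=0$ on a $V$-invariant set $\Omega$. Then there is an idempotent $e\in(\beta W)e_0u$ such that $z'=uz-ez\in\cG_{2m}$ satisfies
\[
uz'=z',\qquad ez'=0,\qquad qz'=f\text{ on }\Omega .
\]
Moreover, $z'$ lies in every $V$-admissible group containing $z$.
\end{lemma}

\begin{proof}
Choose an idempotent $e_1\in(\beta W)e_0u$ and put $e=ue_1$. Since $e_1u=e_1$, we have $e^2=ue=eu=e$. Also $ef=0$ on $\Omega$. All the claims follow.
\end{proof}

\begin{lemma}\label{lem:inject}
Let $W'$ have codimension one in $W$. Let $y\in\cG$ be $W'$-recurrent, with $ey=0$ for some $e\in\beta W$. Let $q$ be a product with vectors in $W\setminus W'$.
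\begin{enumerate}
\item If $qy=0$ on a $V$-invariant set $\Omega$, then $y=0$ on $\Omega$.
\item Let $V=W$, and let $\Omega$ be a half-space of $W$ parallel to $W'$ for which $e$ is deep. If $qy=0$ on $\Omega$, then $y=0$ on a smaller half-space of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing one factor at a time, we may assume that $q=\Delta_v$. In case (ii) we may also assume that $\Omega+v\subset\Omega$, after changing the sign of $v$ and shrinking $\Omega$.

Write $a\in W$ as $a=a'+(k+c)v$ with $a'\in W'$, $k\in\bZ$ and $c\in[0,1)$. Then $T_ay=T_{cv}T_{a'}y$ on $\Omega$. In case (ii) this requires $k\ge0$, which holds along $e$.

Taking the limit along $e$ gives $c_0\in[0,1]$ and a point $y_0$ in the $W'$-orbit closure of $y$ such that $y_0=0$ on $\Omega+c_0v$. By minimality, $y$ lies in the $W'$-orbit closure of $y_0$. Hence $y=0$ on $\Omega+c_0v$.
\end{proof}

\section{Determinism}\label{sec:det}

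In this section we show that, if $\cG$ contains no function with a corner, then suitable differences of its elements are determined by their values on a half-space.

\subsection{Two criteria for periodicity}

\begin{proposition}\label{prop:periodic}
Let $V\ne0$, let $\cZ$ be $V$-admissible, and let $\cP$ be a finite set of products. Suppose that, for $z\in\cZ\cap\cG_{4m}$,
\[
\cP z=0\text{ on a half-space of }V\quad\Longrightarrow\quad\cP z=0\text{ on }V .
\]
Then there is a $V$-list $\cL$ such that $\cL\cP z=0$ on $V$ for all $z\in\cZ\cap\cG_m$.
\end{proposition}

\begin{proof}
By induction on $k\le m$, we find a list that works for $\cZ\cap\cG_k$. The induction starts with $\cG_0=\{0\}$. Suppose that $\cL$ works for $k-1$. Put $\cQ=\cL\cP$, and let $Y$ be the set of vector-valued functions $(qz|_V)_{q\in\cQ}$ with $z\in\cZ\cap\cG_k$.

\emph{Step 1: the sets $\supp y-\supp y$, $y\in Y$, lie in one locally finite set.}
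Otherwise there are $z_n\in\cZ\cap\cG_k$ and a bounded sequence of distinct points $t_n\in V$ with $\cQ z_n(0)\ne0$ and $\cQ z_n(t_n)\ne0$. Apply Lemma~\ref{lem:compact} to each of the $k$ pieces of $z_n$. The pointwise limit $z\in\cZ$ satisfies $\cQ z(0)\ne0$, so $z\notin\cG_{k-1}$. Thus no piece tends to $0$. All the $z_n$ are then supported in one locally finite set, which contradicts the choice of $t_n$.

\emph{Step 2: if $z\in\cZ\cap\cG_{2m}$ and $\cQ z=0$ on a half-space of $V$, then $\cQ z=0$ on $V$.}
Use the $V$-topology, and let $e\in\beta V$ be a deep idempotent for this half-space. We claim the following: if $y\in\cG$ satisfies $(L_1,\dots,L_s)y=0$ on a half-space for which $e$ is deep, then $y-ey=0$ on a smaller one.

For $s=0$ this is clear. For $s>0$, induction shows that $\Delta_w(y-ey)=0$ on a half-space for each basis vector $w$ of $L_s$. So $y-ey$ agrees on a smaller half-space with an $L_s$-periodic function $h$ on $V$. Then $h=eh=e(y-ey)=0$, which proves the claim.

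It follows that $\cP(z-ez)=0$ on a half-space of $V$. By hypothesis, $\cP(z-ez)=0$ on $V$. Hence $\cQ z=e\cQ z=0$ on $V$.

\emph{Step 3: there is $R$ such that two elements of $Y$ which agree on a ball of radius $R$ are equal.}
Otherwise we find pairs that agree on open balls of radius tending to infinity and differ at a boundary point. Translate that point to $0$, and pass to a pointwise limit of the differences. We obtain $z\in\cZ\cap\cG_{2m}$ with $\cQ z=0$ on a half-space of $V$ and $\cQ z(0)\ne0$. This contradicts Step 2.

By Steps 1 and 3, only finitely many $y\in Y$ satisfy $y(0)\ne0$. Since $0\in Y$, every nonzero $y\in Y$ has relatively dense support. This support lies in finitely many cosets of the period group of $y$, so the period group is a lattice in $V$. Only finitely many lattices arise in this way. Merging them with $\cL$ completes the induction.
\end{proof}

The second criterion prevents new periods from appearing as one crosses a subspace.

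\begin{lemma}\label{lem:noperiod}
Let $N$ be $V$-invariant, let $p$ be a product, and let $\cL$ be a $V$-list. Suppose that, for $z\in\cG_{2m}$,
\[
pz=0\text{ on }N\quad\Longrightarrow\quad\cL pz=0\text{ on }V .
\]
If $z\in\cG_m$ satisfies $\cL pz=0$ on $N$, and $pz$ is $V$-tame on $V$, then $\cL pz=0$ on $V$.
\end{lemma}

\begin{proof}
The function $pz$ is $V$-tame on $N\cup V$. By Lemma~\ref{lem:decomp}(ii), we may assume that $y=pz$ is periodic on $N\cup V$ under a single lattice $L'\subset V$. For each member of $\cL$ that is incommensurate with $L'$, choose a vector of it outside $\bQ L'$. By Lemma~\ref{lem:decomp}(i), the corresponding differences are injective on $L'$-periodic functions.

If no member of $\cL$ is commensurate with $L'$, we obtain $y=0$ on $N$, and the hypothesis applies.

Otherwise let $L$ be the commensurate member, and let $w\in L$. We obtain $\Delta_wy=0$ on $N$. The hypothesis, applied to $\Delta_wz\in\cG_{2m}$, gives $\cL\Delta_wy=0$ on $V$. Injectivity yields $\Delta_w^2y=0$ on $V$, so $\Delta_wy=0$ on $V$ by \eqref{eq:square}. Thus $\cL y=0$ on $V$.
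\end{proof}

\subsection{Lines}
\textbf{From now until the proof of Theorem~\ref{thm:D}, we assume that no element of $\cG$ has a corner.}

A \emph{lower set} of a subspace $V$ is the preimage of a lexicographic negative cone in $\bR^3/V$. The lower sets of a plane are the two half-spaces that it bounds.

\begin{proposition}\label{prop:line}
For each $m$ there are a finite set $F\subset\bR^3$ and, for each line $\ell$ through $0$, a product $p_\ell$ with vectors in $\ell$, with the following properties. We have $p_\ell=1$ for all but finitely many $\ell$. For every lower set $N$ of $\ell$ and every $z\in\cG_m$,
\begin{equation}\label{eq:line}
p_\ell z=0\text{ on }N\cap F\quad\Longrightarrow\quad p_\ell z(0)=0 .
\end{equation}
Consequently, let $W\supset\ell$ be a plane. If $p_\ell z$ vanishes on a lower set of $W$ and on a half-plane of $W$ parallel to $\ell$, then it vanishes on $W$.
\end{proposition}

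\begin{proof}
There are no corners, so (C) applies to every lexicographic negative cone $O$. It gives a finite subset of $O$ such that any $z\in\cG_m$ vanishing on this subset has $z(0)=0$. By compactness of the set of cones, there are finitely many such subsets with the property that every cone contains one of them. Let $F_0$ be their union. A lower set of $\ell$ becomes a negative cone after adding a half-line of $\ell$. So if $\ell$ misses $F_0$, then \eqref{eq:line} holds with $p_\ell=1$ for any $F\supset F_0$.

Now let $\ell$ be one of the finitely many remaining lines, and let $N$ be a lower set of $\ell$. A function in $\cG$ that vanishes on $N$ and on a half-line of $\ell$ must vanish on $\ell$, since otherwise it has a corner. By Proposition~\ref{prop:periodic}, every $z\in\cG$ vanishing on $N$ is $\ell$-tame on $\ell$, and one list works for all such $z\in\cG_{2m}$.

By (C), the same list works for all lower sets of $\ell$ containing a certain finite subset of $N$. By compactness and merging, a single list $p_\ell$ works for all lower sets of $\ell$.

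Suppose that $z\in\cG_m$ and $p_\ell z=0$ on $N$. Then $p_\ell z$ is $\ell$-tame on $\ell$, and hence so is $z$. Lemma~\ref{lem:noperiod} gives $p_\ell z=0$ on $\ell$. A second application of (C) and compactness gives a finite set $F_\ell$ for which \eqref{eq:line} holds. Let $F$ be the union of $F_0$ and the sets $F_\ell$.

For the last claim, note that $F$ is finite. So \eqref{eq:line} advances the boundary of the half-plane on which $p_\ell z$ vanishes by a fixed positive distance, and we can iterate.
\end{proof}

\subsection{Planes}

\begin{proposition}\label{prop:plane}
For each $m$ one can assign to every plane $W$ through $0$ a finite nonempty set $\cP_W$ of products, with only finitely many products occurring altogether, such that for $z\in\cG_m$,
\[
\cP_Wz=0\text{ on a half-space parallel to }W\quad\Longrightarrow\quad\cP_Wz=0\text{ on }\bR^3 .
\]
\end{proposition}

\begin{proof}
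It suffices to show that $\cP_Wz=0$ on a lower set $N$ of $W$ implies $\cP_Wz=0$ on $W$. Indeed, (C) then allows us to advance the boundary by a fixed positive distance and iterate.

Take $F$ and $p_\ell$ from Proposition~\ref{prop:line} for $m$. Choose $R$ and $M$ such that $F\subset B_R$ and $p_\ell\cG_m\subset\cG_M$ for all $\ell$.

\emph{Case 1: $W\cap S\cap B_{MR}$ is contained in a line $\ell\subset W$.}
Put $\cP_W=\{p_\ell\}$. Extend $N$ to a lower set $N'$ of $\ell$ by adding a half-plane of $W$. Suppose that $g=p_\ell z$ vanishes on $N$, and that $g(a_0)\ne0$ for some $a_0\in W$.

By \eqref{eq:line}, there are points $a_{j+1}\in a_j+(N'\cap F)$ with $g(a_{j+1})\ne0$. They lie in $W$ and move strictly in one direction modulo $\ell$. Two of $a_0,\dots,a_M$ belong to the support of the same piece of $g$. Their difference lies in $W\cap S\cap B_{MR}$ but not in $\ell$, a contradiction.

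\emph{Case 2: $W$ is spanned by vectors of $S\cap B_{MR}$.}
There are only finitely many such planes. We use the $W$-topology. Now let $p_\ell$ denote the products from Proposition~\ref{prop:line} for $16m$, and put $p=\prod_{\ell\subset W}p_\ell$. We claim:
\begin{equation}\label{eq:claim}
\text{if $z\in\cG_{8m}$ and $pz=0$ on $N$ and on a half-plane of $W$, then $pz=0$ on $W$.}
\end{equation}

Put $g=pz$, and let $\ell$ be the line parallel to the boundary of the half-plane. Apply Proposition~\ref{prop:line} to $g$, with the appropriate number of pieces. It shows that $g$ is $\ell$-tame on $\Omega=N\cup W$. By (R1), $ug=g$ on $\Omega$ for any minimal idempotent $u\in\beta\ell$. Also $e_0g=0$ on $\Omega$ for any $e_0\in\beta W$ that is deep for the half-plane.

Lemma~\ref{lem:extract} gives an $\ell$-recurrent $z'\in\cG_{16m}$ and a deep idempotent $e$ with $ez'=0$ and $pz'=g$ on $\Omega$. Write $p=p^\perp p_\ell$, where the vectors of $p^\perp$ lie in $W\setminus\ell$. By both parts of Lemma~\ref{lem:inject}, $p_\ell z'$ vanishes on $N$ and on a half-plane of $W$ parallel to $\ell$. By Proposition~\ref{prop:line}, it vanishes on $W$. Hence so does $g$, which proves \eqref{eq:claim}.

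Apply Proposition~\ref{prop:periodic} to the group $\{z\mid pz=0\text{ on }N\}$, for both choices of $N$, and merge the resulting lists. We obtain a $W$-list $\cL$ satisfying the hypothesis of Lemma~\ref{lem:noperiod}. Put
\[
\cP_W=\cL p,\qquad \cZ=\{z\in\cG\mid\cL pz=0\text{ on }N\}.
\]

Suppose that $z\in\cZ\cap\cG_{4m}$ and that $pz$ vanishes on a half-plane of $W$. Let $e\in\beta W$ be a deep idempotent. Then $p(z-ez)$ vanishes on $N$ by (R1), and it equals $pz$ on $W$. By \eqref{eq:claim}, $pz=0$ on $W$.

Proposition~\ref{prop:periodic} now shows that $pz$ is $W$-tame on $W$ for all $z\in\cZ\cap\cG_m$. Finally, Lemma~\ref{lem:noperiod} gives $\cL pz=0$ on $W$.
\end{proof}

Let $P_m$ be the composition of all the products occurring in Proposition~\ref{prop:plane}. In particular,
\begin{equation}\label{eq:half}
z\in\cG_m\text{ vanishes on a half-space}\quad\Longrightarrow\quad P_mz=0 .
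\end{equation}

\section{Main Argument}\label{sec:main}

In order to apply Proposition~\ref{prop:periodic} to $X$, we need a product $p$ such that no nonzero $pz$ with $z\in\cG_4$ vanishes on a half-space. Statement \eqref{eq:half} is not enough, since $P_m$ depends on the number of pieces of $pz$, and hence on $p$. It does show that such a $z$ is annihilated by \emph{some} product. We therefore treat all annihilated elements uniformly, according to the dimension spanned by the vectors of the annihilator. Throughout this section, ultrafilters act in the vague topology.

\subsection{Uniform annihilators}

\begin{lemma}\label{lem:N}
Let $\cZ$ be $\bR^3$-admissible, let $W$ be a plane, and let $p$ be a product. Suppose that, for all $z\in\cZ\cap\cG_{4m}$ and all products $q$, the function $qpz$ is zero whenever it has $W$-holes. Then $P_Mpz$ is tame for all $z\in\cZ\cap\cG_m$, where $M=2^{|p|+2}m$.
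\end{lemma}

\begin{proof}
Take $\cP_W$ from Proposition~\ref{prop:plane} for $M$. We check the hypothesis of Proposition~\ref{prop:periodic} for $\cP=\cP_Wp$. For half-spaces parallel to $W$, it is Proposition~\ref{prop:plane}. A function that vanishes on any other half-space has $W$-holes, so our assumption applies.
\end{proof}

We will often use the following remark. Suppose that $f\ne0$ and $q_0f=0$, and apply the factors of $q_0$ to $f$ one at a time. The last nonzero function obtained has a vector of $q_0$ as a period.

\begin{lemma}\label{lem:T1}
Let $p=P_{8m}$. Suppose that $z\in\cG_m$ has a period $v\neq0$ and is annihilated by a product $q_0$ with vectors outside $\bR v$. If $pz$ has holes, then $pz=0$.
\end{lemma}

\begin{proof}
Suppose that $pz\ne0$. By the remark, some $h=qpz\ne0$ has a second period $v'\notin\bR v$. Put $W=\bR v+\bR v'$. Then $h$ is $W$-recurrent and has holes.

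Lemma~\ref{lem:extract} gives a $W$-recurrent $z'\in\cG_{2m}$ with holes such that
\[
qpz'=h,\qquad\Delta_vz'=0,\qquad q_0z'=0 .
\]
Let $q_W$ consist of the factors of $q_0$ with vectors in $W$. Lemma~\ref{lem:inject}(i) gives $q_Wz'=0$.

Let $\cZ=\{y\in\cG\mid\Delta_vy=q_Wy=0\}$. Every element of $\cZ$ is $\bR v$-recurrent. By Lemma~\ref{lem:inject}(i), applied to $\bR v\subset W$, it is zero if it has $W$-holes. So Lemma~\ref{lem:N} shows that $pz'$ is tame. Then $h$ is tame and has holes, which contradicts (R1).
\end{proof}

\begin{lemma}\label{lem:P1}
For each $m$ there is a product $p$ such that $pz$ is tame whenever $z\in\cG_m$ is annihilated by a product with collinear vectors.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:decomp}(ii), it suffices to treat functions with a nonzero period $v$. Let $p_1$ be the product of Lemma~\ref{lem:T1} for $8m$, and put $M=2^{|p_1|+3}m$. Divide the vectors of $P_Mp_1$ into commensurability classes. For each class, choose a nonzero common integer multiple $w$ of its members. Put $D=\Delta_w$ if $v$ is commensurate with one of these $w$, and $D=1$ otherwise.

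Suppose that $z\in\cG_{4m}$ has period $v$ and that $p_1Dz$ vanishes on a half-space. By \eqref{eq:half}, $P_Mp_1Dz=0$. From $P_Mp_1$ we may now remove all factors with vectors in $\bR v$. Those incommensurate with $v$ are injective on $v$-periodic functions, by Lemma~\ref{lem:decomp}(i). Those commensurate with $v$ are absorbed by $D$, by \eqref{eq:square}.

Thus $Dz\in\cG_{8m}$ is annihilated by a product with vectors outside $\bR v$. Since $p_1Dz$ has holes, Lemma~\ref{lem:T1} gives $p_1Dz=0$.

By Proposition~\ref{prop:periodic}, $p_1Dz$ is tame for every $v$-periodic $z\in\cG_m$. So we can take $p=p_1\prod_w\Delta_w$.
\end{proof}

\begin{lemma}\label{lem:P2}
For each $m$ there is a product $p$ such that $pz$ is tame whenever $z\in\cG_m$ is annihilated by a product with vectors in a two-dimensional subspace.
\end{lemma}

\begin{proof}
Let $p_2$ be the product of Lemma~\ref{lem:P1} for $8m$. Let $q_0$ have vectors in a plane $W$, and put $\cZ=\{z\in\cG\mid q_0z=0\}$. We check the hypothesis of Lemma~\ref{lem:N} for $p_2$. This suffices, since the product which that lemma provides depends neither on $W$ nor on $q_0$.

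Suppose that $z\in\cZ\cap\cG_{4m}$ and that $h=qp_2z\ne0$ has $W$-holes. After enlarging $q$, we may assume that $h$ has a nonzero period $v\in W$. Lemma~\ref{lem:extract} gives an $\bR v$-recurrent $z'\in\cZ\cap\cG_{8m}$ with $W$-holes such that $qp_2z'=h$.

By Lemma~\ref{lem:inject}(i), $z'$ is annihilated by the product of the factors of $q_0$ parallel to $v$. Hence $p_2z'$ is tame, and so is $h$. This contradicts (R1).
\end{proof}

\begin{lemma}\label{lem:T0}
For each $m$ there is a product $p$ with the following property. If $z\in\cG_m$ is annihilated by some product and $pz$ has holes, then $pz=0$.
\end{lemma}

\begin{proof}
Let $p_3$ be the product of Lemma~\ref{lem:P2} for $4m$, and let $p_2$ be that of Lemma~\ref{lem:P1} for $2^{|p_3|+1}m$. Put $p=p_2p_3$.

Suppose that $q_0z=0$ and that $pz\ne0$ has holes. Then some $f=qpz\ne0$ has a nonzero period $v$. Lemma~\ref{lem:extract} gives an $\bR v$-recurrent $z'\in\cG_{2m}$ with holes such that $qpz'=f$ and $q_0z'=0$.

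We claim that $p_3z'$ is annihilated by the product of the factors of $q_0$ parallel to $v$. Otherwise some $h=q'p_3z'\ne0$ has a period $v'\notin\bR v$. Put $W=\bR v+\bR v'$. The function $h$ has holes, and by (R2) it is $W$-recurrent.

A second application of Lemma~\ref{lem:extract} gives a $W$-recurrent $z''\in\cG_{4m}$ with holes such that $q'p_3z''=h$ and $q_0z''=0$. By Lemma~\ref{lem:inject}(i), $z''$ is annihilated by the product of the factors of $q_0$ with vectors in $W$. So $p_3z''$ is tame, and hence so is $h$. This contradicts (R1) and proves the claim.

By the claim and the choice of $p_2$, the function $p_2p_3z'$ is tame. Thus $f$ is tame and has holes, again contradicting (R1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}
If $z$ has a corner, then so does $\Delta_vz$, because the least support points of $z$ and $T_vz$ are distinct. Hence (i) and (ii) exclude each other. Assume that (ii) fails.

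First let $d=3$. We replace $X$ by $X\cup-X\cup\{0\}$, so that all the preceding results apply. Let $p$ be the product of Lemma~\ref{lem:T0} for $m=4$. Suppose that $z\in\cG_4$ and that $pz$ vanishes on a half-space. By \eqref{eq:half}, $pz$ is annihilated by a product, and hence so is $z$. Since $pz$ has holes, it is zero.

Proposition~\ref{prop:periodic}, with $V=\bR^3$, $\cZ=\cG$ and $\cP=\{p\}$, gives a list $\cL$ such that $\cL px=0$ for all $x\in X$. Any member of $\cL p$ is a product as in (i).

For $d<3$, embed $\bR^d$ in $\bR^3$. The translates of the elements of $X$, together with $0$, form an FLC family $X'$. If a signed sum from $X'$ had a corner, its restriction to the coset of $\bR^d$ through that corner would give (ii) for $X$. So some product annihilates $X'$. Factors with vectors outside $\bR^d$ are injective on functions supported in finitely many cosets of $\bR^d$, and they can be omitted. \qed

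\section{Diffraction}\label{sec:diffraction}

We now pass from corners to Fourier transforms.

\begin{lemma}\label{lem:corner}
Let $z$ be a translation bounded measure on $\bR^d$ with locally finite support. If $z$ has a corner, then $\hat z$ vanishes on no nonempty open set.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Choose coordinates $(x,t)\in\bR^{d-1}\times\bR$ such that the corner is at the origin and $t$ is the first functional of the order. Suppose that $\hat z=0$ on $U'\times I$. For $g\in C_c^\infty(U')$, put
\[
\nu=\sum_{(x,t)}z(x,t)\,\hat g(x)\,\delta_t .
\]
This is a translation bounded measure supported on $[0,\infty)$, and its Fourier transform vanishes on $I$. Its Laplace transform is holomorphic in a half-plane and has zero distributional boundary values on an interval. By Schwarz reflection, $\nu=0$.

In particular, $\nu(\{0\})=0$ for every $g$. So the Fourier transform of $z(\cdot,0)$ vanishes on $U'$. But $z(\cdot,0)$ has a corner, which contradicts the induction hypothesis.
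\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $X$ be the hull of $\mu$. The translates of $\varphi*\mu$ are precompact in the uniform norm. Hence $\varphi*x$ is Bohr almost periodic for every $x\in X$, and so is $\varphi*z$ for every finite signed sum $z$ of elements of $X$.

Suppose that such a $z$ has a corner. Then $z$ vanishes on a half-space, so $\varphi*z$ tends to zero uniformly with the depth in that half-space. An almost periodic function with this property is zero. Thus $\hat z$ vanishes on the nonempty open set $\{\hat\varphi\ne0\}$, contradicting Lemma~\ref{lem:corner}. By Theorem~\ref{thm:D}, a product annihilates $X$.

If $\hat\mu$ is a pure point measure on $U$, choose $0\ne\hat\varphi\in C_c^\infty(U)$. Then $\varphi*\mu$ is an absolutely convergent trigonometric series, and the first part applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $q=\Delta_{v_1}\cdots\Delta_{v_k}$ with $k\ge1$. Then $q\Phi$ has mean zero, and its diffraction is $\prod_j|e^{2\pi i\langle\xi,v_j\rangle}-1|^2\,\hat\eta(d\xi)$. Therefore
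\begin{equation}\label{eq:spec}
q\Phi=0\text{ almost surely}\quad\Longleftrightarrow\quad
\supp\hat\eta\subset\bigcup_j\{\xi\mid\langle\xi,v_j\rangle\in\bZ\}.
\end{equation}
In case (i), $\hat\eta$ thus vanishes on a nonempty open set, and (ii) fails.

Conversely, suppose that $\hat\eta$ is summable on a nonempty open set $U$. We may assume that $0\notin U$. Write $\hat\eta|_U=\sum_nI_n\delta_{\xi_n}$, and choose $0\ne\hat f\in C_c^\infty(U)$. The stationary field
\[
Y(a)=\sum_x\Phi(x)f(x-a)
\]
is centered and has discrete spectral measure. So $Y(a)=\sum_nc_ne^{-2\pi i\langle\xi_n,a\rangle}$ in $L^2$, where $\bE|c_n|^2=|\hat f(\xi_n)|^2I_n$. Summability gives
\[
\bE\sum_n|c_n|\le\|\hat f\|_\infty\sum_nI_n^{1/2}<\infty .
\]
Hence the series almost surely converges uniformly, and by continuity it equals $Y$ everywhere. So $Y=f(-\,\cdot)*\Phi$ is almost surely Bohr almost periodic.

By ergodicity, almost every sample has a dense orbit in the support of the law of $\Phi$. Apply Theorem~\ref{thm:C} to one such sample for which $Y$ is almost periodic. The resulting product annihilates the whole support of the law, which proves (i).
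\end{proof}

\begin{corollary}
In case (ii) of Theorem~\ref{thm:B}, the bound \eqref{eq:count} holds for every nonempty bounded open set $U$ on which $\hat\eta$ is pure point.
\end{corollary}

\begin{proof}
Let $n(\varepsilon)$ be the number of peaks in $U$ of intensity greater than $\varepsilon$. The sum of the amplitudes in $U$ is $\int_0^\infty n(t^2)\,dt$, and $n(\varepsilon)=0$ for large $\varepsilon$. So the sum is finite if $n(\varepsilon)=O(\varepsilon^{-\gamma})$ for some $\gamma<\frac12$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Non-crystallographic symmetry}
Let $\Phi$ be a Delone FLC process. Let $\cV$ be the set of vectors $v\neq0$ for which there is a product $q$ such that, almost surely, $q\Phi\ne0$ and $\Delta_vq\Phi=0$. By ergodicity, each of these two conditions has probability zero or one. In case (i) of Theorem~\ref{thm:B}, the set $\cV$ is nonempty.

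\begin{lemma}\label{lem:rank}
Elements of $\cV$ that are linearly independent over $\bQ$ are linearly independent over $\bR$.
\end{lemma}

\begin{proof}
Write $\Lambda=\supp\Phi$, let $r$ bound its covering radius, and let $S\supset\Lambda-\Lambda$ be locally finite. Let $\Gamma$ be the group generated by the finite set $S\cap B_{3r}$. Let $\pi(a)$ be the point of $\Lambda$ nearest to $a$, with ties broken lexicographically. Following a segment in steps of length at most $r$, we see that $\pi(a)-\pi(b)$ lies in $\Gamma$ and has word length $O(1+|a-b|)$.

Regard the cocycle $c(a)=\pi(a)-\pi(0)$ as taking values in $\Gamma\otimes\bR$. Its mean $E(a)$ is additive and locally bounded, so $E:\bR^d\to\Gamma\otimes\bR$ is linear. By Birkhoff's theorem, $c(na)/n$ converges almost surely. The limit does not change when $\Lambda$ is translated, so it equals $E(a)$.

Let $v\in\cV$. The support of $q\Phi$ lies in finitely many translates of $\Lambda$. So there is almost surely a point $x$ with $x+nv\in\Lambda$ for infinitely many $n>0$. Therefore $v\in\bQ\Gamma\cong\Gamma\otimes\bQ$, and $c(nv)=nv+O(1)$ in $\Gamma\otimes\bR$ along these $n$. Hence $E(v)$ is the element $v$ of $\Gamma\otimes\bQ$.

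Rationally independent elements of $\Gamma\otimes\bQ$ are independent over $\bR$ in $\Gamma\otimes\bR$. Since $E$ is linear, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $G$ be the group in the statement, and suppose that case (i) of Theorem~\ref{thm:B} holds. By \eqref{eq:spec}, the nonempty set $\cV$ is $G$-invariant. By irreducibility it spans $\bR^d$. By Lemma~\ref{lem:rank}, its rational span has dimension $d$. The $G$-orbit of a basis of this rational span generates a $G$-invariant lattice, a contradiction.
\end{proof}

\begin{example}
Theorem~\ref{thm:A} applies to the vertex sets of the Penrose, Ammann--Beenker and icosahedral rhombohedron tilings \cite{BG}. It also applies to their symmetric local decorations with relatively dense support. It applies equally to the vertices of the Godr\`eche--Lan\c{c}on--Billard tiling, which do not form a Meyer set. Hence none of these processes is stealthy. In the pure point cases, every neighbourhood of the origin contains Bragg peaks of infinite total amplitude, however fast $\hat\eta(B_r)$ decays.
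\end{example}

\subsection{Two-dimensional processes}
In the plane, case (i) has a simple geometric meaning, so no symmetry assumption is needed.

\begin{theorem}\label{thm:planar}
Let $\Phi$ be a Delone FLC process on $\bR^2$. Then at least one of the following holds: $\Phi$ has a nonzero period; $\Phi$ is almost surely supported in finitely many cosets of a lattice; the diffraction of $\Phi$ is nowhere summable.
\end{theorem}

\begin{proof}
Suppose that $q=\Delta_{v_1}\cdots\Delta_{v_k}$ annihilates $\Phi$, with $k$ minimal. Each $v_i$ belongs to $\cV$. By Lemma~\ref{lem:rank}, the $v_i$ generate a discrete group $L$. If $L$ has rank one, then $\Phi$ has a period by \eqref{eq:square}. Otherwise $L$ is a lattice, and we may assume that $v_1$ and $v_2$ are independent.

Put $\rho=2\sum_i|v_i|$. Say that a coset $C$ of $L$ \emph{follows} a line if every point of the line is within distance $\rho$ of $C\cap\supp\Phi$.

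For $i=1,2$, the function $\prod_{j\ne i}\Delta_{v_j}\Phi$ is nonzero and $v_i$-periodic. So some coset $C_i$ follows a line parallel to $v_i$. Now let $C$ be any coset meeting $\supp\Phi$. The restriction of $\Phi$ to $C$ is annihilated by $q$, so $C$ also follows a line. That line crosses one of the first two. Thus $C=C_i+s$ for some $i\in\{1,2\}$ and some $s\in S$ with $|s|\le2\rho$. This leaves finitely many cosets.
\end{proof}

\subsection{Sharpness}

\begin{example}\label{ex:sturm}
Let $\alpha\in\bR^d$ be such that $1,\alpha_1,\dots,\alpha_d$ are rationally independent. Consider the stationary process obtained by randomly translating
\[
\{n\in\bZ^d\mid \theta+\langle\alpha,n\rangle\bmod1\in[0,\tfrac12)\},
\]
where $\theta$ is uniform in $[0,1)$. Its diffraction is pure point. Apart from peaks in $\bZ^d$, it has a peak of amplitude $1/(\pi|k|)$ at each point of $k\alpha+\bZ^d$, for $k$ odd.

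These peaks are dense, so the process is in case (ii). A bounded window contains $O(\varepsilon^{-1/2})$ peaks of intensity greater than $\varepsilon$. Hence \eqref{eq:count} is sharp, and the power $\frac12$ in the definition of summability cannot be increased.
\end{example}

\begin{example}
In case (i), one cannot conclude full periodicity. Let $h:\bZ\to\bR$ have increments in $\{0,\sqrt2\}$, and put
\[
\Lambda=\{(n+h(k),k)\mid n,k\in\bZ\}.
\]
This set has finite local complexity and is annihilated by $\Delta_{(1,0)}$. By Poisson summation along the rows, $\hat\delta_\Lambda$ equals $\delta_0$ on the open unit disc. For independent random increments, $\Lambda$ has no period outside the horizontal axis.
\end{example}

\begin{example}
Finite local complexity cannot be weakened to uniform discreteness. The Fourier quasicrystals of Kurasov and Sarnak \cite{KS} include uniformly discrete subsets of $\bR$ whose Dirac comb has a Fourier transform with locally finite support, but which are not finite unions of arithmetic progressions.
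\end{example}

\end{document}
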